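# Smallest Enclosing Shape Queries Using Lower Envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We want to store $n$ points in the plane so that, given an axis-aligned rectangle, we can compute the smallest shape of a given type that encloses the points in it. For disks, Buchin, Krallmann, and Staals recently obtained $O(\log^{5/2} n\log\log n)$ expected query time with $O(n\log^2 n)$ space. We show that nearly logarithmic time is possible for every LP-type family of convex semialgebraic shapes of constant complexity, including ellipses, and also for best uniform polynomial fits. For any fixed $\varepsilon>0$, our structure uses $O(n\log n)$ space, takes $O(n^{1+\varepsilon})$ expected time to build, and returns the exact answer in $O(\log^{1+\varepsilon}n)$ expected time. Its main tool is a lemma on lower envelopes. The same lemma gives a linear-size structure for shooting algebraic arcs of any constant degree in a simple polygon in optimal $O(\log n)$ time.

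## 1 Introduction

A set $S$ of $n$ points in the plane is often summarized by the smallest shape of some type that encloses it. The smallest disk gives a center and a radius, and the smallest ellipse adds an orientation. The narrowest band around the graph of a polynomial gives the best uniform fit to a series of measurements. All three are LP-type problems and can be solved in linear time [7, 21, 26]. We study their query versions: preprocess $S$ so that the smallest shape enclosing $S\cap Q$ can be found quickly for any axis-aligned rectangle $Q$. Such queries are not decomposable, since the answers for two sets do not determine the answer for their union.

**Smallest enclosing shape queries.** Earlier work concerns disks. Brass et al. [2] reached query time $O(\log^9 n)$ using Eppstein's linear programming over several polyhedra [13], and Khare et al. [18] improved this to $O(\log^6 n)$. Buchin, Krallmann, and Staals [3] search in farthest-point Voronoi diagrams and obtain $O(\log^4 n)$ worst-case and $O(\log^{5/2}n\log\log n)$ expected time. These structures need $O(n\log^2 n)$ space and preprocessing time.

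All of them exploit that the disks enclosing a point set correspond to a three-dimensional polyhedron of linear complexity. For ellipses the polyhedron is five-dimensional and can have quadratic complexity. There, halfspace range searching with near-linear space takes about $\sqrt n$ time just to test containment [20]. Sharir and Shaul [24] avoid the lifting and obtain $O(n^\varepsilon)$ time for emptiness queries with planar ranges of near-linear union complexity. We know of no earlier polylogarithmic bound with near-linear space for ellipses, even for testing whether a query ellipse contains all of $S$.

The same gap appears in ray shooting. In a simple polygon, straight rays take $O(\log n)$ time with linear space [6, 17]. Circular arcs [9] and parabolas with a vertical axis [10] take $O(\log^2 n)$ time with $O(n\log n)$ space. For general quadratic curves, the near-linear-space structure of Eades et al. [12] has polynomial query time, even when the polygon is convex.

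**Our results.** We show that the number of degrees of freedom of the shape affects only the constants. For every enclosing problem in the sense of Section 2.1, we answer rectangle queries in $O(\log^{1+\varepsilon}n)$ expected time, or $O(\log^{2+\varepsilon}n)$ worst-case time, with $O(n\log n)$ space (Theorem 14). For disks this improves the space and both query bounds of [3], at the price of $O(n^{1+\varepsilon})$ preprocessing time. We also show that algebraic arcs of any constant degree can be shot in a simple polygon in $O(\log n)$ time with $O(n)$ space, after polynomial preprocessing (Theorem 17). In the algebraic decision tree model, both problems require $\Omega(\log n)$ query time.

The starting point is the following observation (Section 3.1). Split the points into $r$ vertical columns. Then about $r$ curves can be chosen above the points such that *every* query curve above the points stays above their lower envelope in all but a *constant* number of columns. In Section 3 we turn this into a hierarchy of constant-complexity cells, few of which stick out of any enclosing shape. In Section 4 we find the optimal shape in this hierarchy by a randomized move-to-front search. Section 5 treats arc shooting.

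We use several known ideas: test sets [20, 24], iterative reweighting [4, 8], Davenport–Schinzel sequences split into blocks [22], recursion on a grid [1], and sampling for LP-type problems [11, 15]. Move-to-front was proposed as a heuristic for smallest enclosing disks by Welzl [26].

## 2 Preliminaries

We work in the real RAM and assume that roots of constant-degree polynomials can be computed in constant time. Any first-order computation on $O(1)$ semialgebraic sets of constant complexity then takes constant time. We assume that the points of $S$ have distinct $x$- and $y$-coordinates and that $n$ is sufficiently large. Logarithms are binary. Constants may depend on $\varepsilon$ and on the family of shapes.

### 2.1 Enclosing problems

A set $A\subseteq\mathbb R^2$ is *vertically convex* if every vertical line meets it in a closed interval, possibly empty or unbounded. We write $u_A(x)$ and $\ell_A(x)$ for the supremum and infimum of this interval. Their values lie in $\mathbb R\cup\{\pm\infty\}$.

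**Definition 1.** An *enclosing problem* consists of a semialgebraic family of closed, vertically convex *shapes* with $O(1)$ real parameters, a semialgebraic total order $\prec$ on the shapes, and a constant $d$ such that:

1. every compact set $X$ is contained in a least shape $\mathrm{opt}(X)$;
2. every finite family $H$ of compact sets has a *basis*, that is, a subfamily of at most $d$ members whose union has the same least shape as $\bigcup H$.

This is an LP-type problem, so the optimum and a basis of $m$ compact sets of constant complexity can be found in $O(m)$ expected time [21]. In the following examples we add the empty set as the least shape and break remaining ties lexicographically.

- **Disks**, and more generally homothets of a fixed convex semialgebraic body, ordered by scale.
- **Bands** $\{(x,y):|y-p(x)|\le w\}$, with $p$ a polynomial of bounded degree, ordered by $w$ and then by the Euclidean norm of the coefficients.
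- **Ellipses**, including segments and points, ordered by area and then by diameter.

In the first two examples, the shapes that contain a given set and precede a given shape form a convex set of parameters. Condition 2 then follows from Helly's theorem. For ellipses it follows from John's theorem that the smallest ellipse is unique and determined by at most five points (see [26]).

### 2.2 Test sets

**Fact 2** ([5]). *Given $m$ semialgebraic sets of constant complexity in a space of constant dimension, we can compute the following in $m^{O(1)}$ time and space:*

- *a partition of the space into cells of constant complexity, each contained in or disjoint from each set;*
- *a structure that maps a point, in $O(\log m)$ time, to one of $m^{O(1)}$ records, where the record determines which sets contain the point.*

For a shape $K$ and an interval $[a,a']$, we call $K\cup\{(x,y):x\notin[a,a']\}$ a *query region*. Query regions are vertically convex and form a semialgebraic family.

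**Lemma 3.** *For a set $X$ of $m$ points, we can compute in polynomial time $m^{O(1)}$ vertically convex sets of constant complexity, called tests, such that every test contains $X$ and every query region containing $X$ contains a test.*

*Proof.* For each $p\in X$, consider the parameters of the query regions that contain $p$. Apply Fact 2 to these $m$ sets. For each cell lying in all of them, take the intersection of all query regions with parameters in that cell. This intersection is vertically convex and contains $X$. It has constant complexity by quantifier elimination. ∎

### 2.3 Lower envelopes

An *alternation* in a sequence is a subsequence $abab\ldots$ with $a\ne b$. Two semialgebraic functions of constant complexity change their order $O(1)$ times, where we break ties by index. So the sequence of functions along a lower envelope has no alternation of length $s+2$, for some constant $s$.

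**Fact 4** ([23]). *For fixed $s$, a sequence on $q$ symbols with no equal neighbors and no alternation of length $s+2$ has length $O(q\log^* q)$. In particular, this bounds the number of pieces of the lower envelope of $q$ functions of constant complexity.*

The next lemma is a weak form of known bounds [22]. What matters is that it does not depend on the total number of symbols.

**Lemma 5.** *If a sequence with no alternation of length $s+2$ is split into $2^j$ contiguous parts, then at most $2^j(j+1)^s$ symbols occur in $2^s$ or more parts.*

*Proof.* Let $N_s(j)$ be the maximum number of such symbols. We have $N_0(j)\le1$, and $N_s(0)=0$ for $s\ge1$. Otherwise, divide the parts into two halves. Symbols that occur in only one half contribute at most $2N_s(j-1)$.

Now keep only the symbols that occur in both halves. Neither half has an alternation of length $s+1$, since the other half would extend it. A symbol occurring in $2^s$ parts occurs in at least $2^{s-1}$ parts of one half. Hence
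$$N_s(j)\le 2N_s(j-1)+2N_{s-1}(j-1)\le 2^j(j^s+j^{s-1})\le2^j(j+1)^s.\qquad∎$$

## 3 Deciding whether a shape encloses the points in a rectangle

In Section 3.1 we choose a small set of curves that serves all queries. In Section 3.2 we use it to build a search tree for one point set. Section 3.3 extends this to rectangles, and Section 3.4 fixes the parameters.

### 3.1 Approximating an envelope

We state the main lemma for an arbitrary ordered domain, as Section 5 needs this generality.

**Lemma 6.** *Let $\mathcal F$ be a set of $N$ functions from a linearly ordered domain to $\mathbb R\cup\{\pm\infty\}$. Suppose that no two functions $f,g$ satisfy $f<g$ and $g<f$ alternately at $s+2$ increasing points. Split the domain into $r$ intervals, called columns.*

*Then there is a set $R\subseteq\mathcal F$ of size $O(r\log^s(2r)\log(2N))$ such that every $f\in\mathcal F$ goes strictly below the lower envelope of $R$ in fewer than $2^s$ columns.*

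*Proof.* Call a member of a set of functions *rich* if, in at least $2^s$ columns, it is strictly below all other members at some point. List such points in order and label each with its function. Lemma 5 shows that any subset of $\mathcal F$ has at most $\mu=O(r\log^s(2r))$ rich members.

Start with $R=\emptyset$, whose envelope is $+\infty$. Let $V$ be the set of functions that go below the current envelope in at least $2^s$ columns. Adding functions to $R$ can only shrink $V$. If $|V|\le2\mu$, add all of $V$ to $R$ and stop.

Otherwise add a random subset $R'\subseteq V$ of size $2\mu$. A function $f$ that remains in $V$ is not in $R'$ and is rich in $R'\cup\{f\}$. For a random $f\in V\setminus R'$, symmetry bounds the probability of being rich by $\mu/(2\mu+1)<1/2$. So with probability at least $1/4$, at most $2|V|/3$ functions remain. We redraw $R'$ until this happens. After $O(\log(2N))$ such steps, $V$ is empty. ∎

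For the piecewise semialgebraic functions used below, this proof is an algorithm with polynomial expected running time.

### 3.2 A search tree for one set

The *strip* of an interval $I$ is $I\times\mathbb R$. We consider binary trees whose leaves are intervals partitioning the $x$-axis. The interval of an internal node is the union of those of its children. Each node has a *cell*, which is its strip intersected with at most two tests. The cell of a child need not lie in the cell of its parent.

**Lemma 7.** *Given $N$ tests and a partition of the $x$-axis into $r$ intervals, we can build in polynomial time a tree with these leaves such that every test contains all but $O(\log N+\log r\log^* r)$ cells of internal nodes.*

*Proof.* Give every test weight 1. We repeatedly merge two neighboring intervals, choose a cell for the new node, and double the weight of every test that does not contain that cell. We claim that when $k$ intervals remain, the doubled tests can be made to carry an $O(\log^* k/k)$ fraction of the weight. For $k$ below a constant this is trivial.

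For larger $k$, form $\lfloor k/2\rfloor$ disjoint pairs of neighbors, and identify each pair with its union $I$. By Fact 4 we can choose $q=\Theta(k/\log^* k)$ with the following property. For any $q+1$ or fewer tests, the lower envelope of their upper boundaries and the upper envelope of their lower boundaries have at most $k/8$ pieces in total.

Draw $q$ tests independently, with probability proportional to weight. Let $\Delta_I$ be their intersection with the strip of $I$. At least $k/4$ pairs lie within a single piece of each envelope. Call these pairs *simple*. For a simple pair, two tests suffice to define $\Delta_I$.

Draw one more test $A$. If $A\not\supseteq\Delta_I$, then somewhere in $I$ either $u_A$ is strictly lowest or $\ell_A$ is strictly highest among the $q+1$ draws. There are at most $k/8+k\le2k$ overlaps between pairs and pieces of the two envelopes of these draws. By symmetry, the expected number of pairs with $A\not\supseteq\Delta_I$ is at most $2k/(q+1)$.

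Fix an outcome of the first $q$ draws for which this bound holds. Then some simple pair has $\Pr[A\not\supseteq\Delta_I]\le8/(q+1)$, which proves the claim. We find such a merge by trying all pairs of neighbors and all pairs of tests.

The final total weight is at most $N\prod_{k=2}^r(1+O(\log^* k/k))$. A test that fails to contain $j$ cells has weight $2^j$. Taking logarithms gives the bound. ∎

We now combine the two lemmas. To keep preprocessing fast, we derive the tests from a sample of the points. Throughout, $\kappa$ denotes a sufficiently large constant that does not depend on $\varepsilon$.

**Lemma 8.** *Let $P$ have at most $m$ points, let the $x$-axis be split into $r\le m$ columns, and let $0<\eta<1$. In $|P|(r\log m/\eta)^{O(1)}$ expected time we can build a tree with $O(r\log^\kappa m)$ nodes, whose leaves refine the columns, such that:*

1. *apart from at most $\eta|P|$ exceptional points, each point of $P$ lies in all cells on the path from the root to the leaf containing its $x$-coordinate;*
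2. *every query region containing $P$ contains all but $O(\log m\log^* m)$ cells of internal nodes, and the leaf cells that it does not contain lie in $O(1)$ columns.*

*Proof.* Let $Z=r\log^\kappa m$. Take a random sample $X\subseteq P$ of size $O((Z/\eta)\log(Z/\eta))$, or all of $P$ if that is smaller. Sets of bounded complexity have bounded VC-dimension. By the $\varepsilon$-net theorem [16], with probability at least $1/2$, every set that contains $X$ and has the complexity of a test misses at most $\eta|P|/Z$ points of $P$.

Compute the tests for $X$ by Lemma 3. There are $m^{O(1)}$ of them. Apply Lemma 6 to their upper boundaries and to their negated lower boundaries. Let $R$ consist of the $O(r\log^{s+1}m)$ tests selected in the two applications.

Cut the columns at the breakpoints of the two envelopes of $R$. The resulting intervals are the leaves. The cell of a leaf is its strip intersected with $\bigcap R$, which two tests suffice to define. Build the internal nodes by Lemma 7, using all tests.

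By Fact 4 and the choice of $\kappa$, the cells involve at most $Z$ tests. So at most $\eta|P|$ points miss a cell on their path. We check this and start again if it fails.

A query region containing $P$ contains $X$, and hence a test $A$. Lemma 7 bounds the number of internal cells not contained in $A$. If a leaf cell is not contained in $A$, then in its column $u_A$ goes below, or $\ell_A$ goes above, the corresponding envelope of $R$. By Lemma 6 this happens in $O(1)$ columns. ∎

### 3.3 Handling rectangles

Our data structure has a constant number of levels, governed by sizes $m_0<m_1<\dots<m_c=n$. A structure of level 0 is a list of at most $m_0$ points. A structure of level $i\ge1$ stores at most $m_i$ points of $S$ and owns *substructures* of level $i-1$.

*Opening* a structure of level $i\ge1$ for a rectangle $Q$ yields a few trees, and every leaf of these trees points to a substructure. During a query we replace each cell by the closure of its intersection with $Q$. A node *violates* a shape $K$ if its cell is not contained in $K$.

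**Lemma 9.** *Let $m=m_i$ and $B=m_{i-1}$, and let $F\ge2$ be an integer with $F^2\log^\kappa m\le B$. Put $L=1+\log(m/B)/\log F$. There are integers $k_i=O(L)$ and $b_i=O(L\log m\log^* m)$, with $k_i\le b_i$, such that every $P\subseteq S$ of at most $m$ points has a level-$i$ structure with these properties.*

- **(A)** *Opening it takes $O(b_i)$ time and yields at most $k_i$ trees.*
- **(B)** *Every $p\in P\cap Q$ lies in all cells of some root-to-leaf path in these trees, whose leaf points to a substructure storing $p$.*
- **(C)** *If a shape $K$ contains $S\cap Q$, then at most $b_i$ internal nodes of these trees violate $K$, and the violating leaves point to at most $k_i$ substructures.*

*Without its substructures, it has size $O(L|P|)$ and takes $|P|(Fm\log m/B)^{O(1)}$ expected time to build. Its substructures store $O(L|P|)$ points in total.*

*Proof.* Build a balanced $F$-ary tree on the $y$-order of $P$, splitting nodes until they have at most $B$ points. Its depth is at most $L$. Each of its leaves gets a substructure.

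Let $\nu$ be an internal node with point set $P_\nu$. Split $P_\nu$ by $x$-coordinate into $\lceil|P_\nu|/B\rceil$ columns of at most $B$ points, and give each column a substructure. A *slab* of $\nu$ is the point set of a run of consecutive children.

For each of the at most $F^2$ slabs, apply Lemma 8 with the columns of $\nu$ and $\eta=B/(mF^2)$. Each leaf of the resulting tree points to the substructure of its column. The at most $B/F^2$ exceptional points of the slab get a substructure of their own.

The trees at $\nu$ have total size $O(F^2(|P_\nu|/B)\log^\kappa m)=O(|P_\nu|)$, and the substructures at $\nu$ store $O(|P_\nu|)$ points. Summing over $\nu$ gives the size bounds. The construction time follows from Lemma 8.

The points of $P$ in the $y$-range of $Q$ form $O(L)$ slabs, together with parts of at most two leaves of the $y$-tree. We find these in $O(L\log F)=O(\log m)$ time and output the trees of the slabs. For each of their exceptional sets, and for the two leaves, we also output a one-node tree with cell $\mathbb R^2$ that points to the corresponding substructure. This gives (A) and (B).

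For (C), let $[a,a']$ be the $x$-range of $Q$. The query region of $K$ and $[a,a']$ contains each selected slab. If it contains a cell $\Delta$, then the closed set $K$ contains the closure of $\Delta\cap Q$. Now apply Lemma 8 to each slab and add the $O(L)$ one-node trees. ∎

### 3.4 Putting things together

Let $h=\log n$, and let $1/\delta$ be a sufficiently large integer. We choose the sizes from the top down, starting with $m=n$ and rounding to integers.

1. While $m>n^\delta$, take $B=m^{1-\delta}$ and $F=m^\delta$.
2. Continue with the sizes $2^{h^{1-\delta}},2^{h^{1-2\delta}},\dots,2^{h^\delta}$, and end with $m_0=h^{3\kappa\delta}$. Here take $F=B^{1/3}$.

The number $c$ of levels is constant, and every step satisfies the condition of Lemma 9. The value of $L$ at level $i$ satisfies
$$L_i=O(\log m_i/\log m_{i-1})=O(h^\delta).$$
Products of these values telescope, so $\prod_{j>i}L_j=O(h/\log m_i)$. In particular, the total space is $O(n\log n)$. At every level $Fm/B=n^{O(\delta)}$, so the expected preprocessing time is $n^{1+O(\delta)}$.

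We assign each structure of level $i$ a *cost* $w_i$ and a *price* $\pi_i$:
$$w_0=m_0,\qquad w_i=b_i+k_i\pi_{i-1},\qquad \pi_i=4d(c+1)\,w_i .$$
Let $M$ be the smallest odd integer with $M\ge\pi_c$. Unrolling the recurrence gives
$$M=O\Big(m_0h+\sum_{i=1}^c \frac{b_i\,h}{\log m_i}\Big)=O\big(h^{1+3\kappa\delta}+h^{1+\delta}\log^* n\big)=\log^{1+O(\delta)}n .$$

**Lemma 10.** *Given a rectangle $Q$ and a shape $K$, we can decide in $O(M)$ worst-case time whether $K$ contains $S\cap Q$.*

*Proof.* Open the top structure and search its trees, descending only from nodes that violate $K$. Recurse once into every substructure to which a visited violating leaf points. At level 0, test the points that lie in $Q$.

If some point of $S\cap Q$ lies outside $K$, then by (B) the search cannot finish without finding such a point. If $K$ contains $S\cap Q$, then by (A) and (C) the search takes $O(w_i)$ time in a structure of level $i$, including recursive calls. We answer "no" if we find a point outside $K$ or exceed this bound for level $c$. ∎

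## 4 A randomized search for the smallest shape

Let $K^*=\mathrm{opt}(S\cap Q)$. Only few nodes violate $K^*$, but we do not know which. The idea is to solve the problem for a set of cells and then refine the cells of the basis. If the solution is larger than $K^*$, one of these cells violates $K^*$, so this cannot happen often. To make each step cheap, we use only a sample of the cells that favors the recent ones.

### 4.1 The algorithm

We keep an array to which we append *entries*. An entry is a tree node or a point of $S\cap Q$, and the cell of a point is the point itself. The *age* of an entry is its position counted from the end, starting at 1. An entry that *dies* keeps its position but counts as the empty set. To *renew* an entry, we append it again and let its old copy die.

Opening a structure appends the roots of its trees or, at level 0, its points in $Q$. From then on, all leaves that point to this structure are dead. Every structure has a counter, which starts at zero. We reset all counters and flags that we touched at the end of the search.

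Put
$$g=16d(d+1),\qquad J=\lceil2\log M\rceil,\qquad t=2g(J+1).$$
To draw a *random entry*, choose $j\in\{0,\dots,J\}$ uniformly and then choose an age in $\{1,\dots,2^j\}$ uniformly. An age beyond the array gives the empty set.

We open the top structure and perform $M$ rounds of the following steps.

1. Take the entries of age at most $g$ and $dt$ independent random entries. Compute the optimum $K$ of their cells, together with a basis. Record $K$.
2. Draw $t$ further independent random entries. Then renew those whose cells are not contained in $K$.
3. Process the live entries of the basis. An internal node dies, and its children are appended. For a leaf, increment the counter of the structure it points to, and open that structure when the counter reaches its price. A point is left alone.

Finally, take the median of the $M$ recorded shapes under $\prec$ and test it with Lemma 10. If it contains $S\cap Q$, return it. Otherwise start again.

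### 4.2 Analysis

Call a round *high* if $K\succ K^*$ and *low* if $K\prec K^*$. We bound the two kinds separately.

**Lemma 11.** *The opened structures have total cost at most $M/4$, and at most $M/4$ rounds are high.*

*Proof.* There are at most $dM$ increments of counters. So at most $dM/\pi_i$ structures of level $i$ are opened. This also holds for $i=c$, since $M\ge\pi_c$. Their total cost is at most
$$\sum_{i=0}^c dM\,w_i/\pi_i=M/4.$$

In a high round, some cell of the basis is not contained in $K^*$, for otherwise $K\preceq K^*$. This entry is not a point, so it is a node of an opened structure, say of level $i$. We charge the round to that structure.

If the node is internal, it dies in this round and never returns. By (C), there are at most $b_i$ such charges. If it is a leaf, then this round increments the counter of one of at most $k_i$ substructures. Each of these counters is incremented at most $\pi_{i-1}$ times. So the structure is charged at most $b_i+k_i\pi_{i-1}=w_i$ times. ∎

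**Lemma 12.** *The array never has more than $2^J$ entries, and its expected final length is at most $2(d+1)M$.*

*Proof.* Opening a structure appends at most as many entries as its cost. By Lemma 11, openings append at most $M/4$ entries in total. Each round appends at most $2d$ children and renews at most $t=O(\log M)$ entries. The length is therefore at most $M^2\le2^J$.

Consider the $dt$ draws of step 1 together with one draw of step 2. They are independent and identically distributed. Fix a basis of these draws and the $g$ youngest entries. Removing a draw outside this basis does not change the optimum, so at most $d$ draws change it when removed. By symmetry, the draw of step 2 is not contained in $K$ with probability at most $d/(dt+1)$.

Hence a round renews at most one entry in expectation. The expected length is at most $M/4+2dM+M\le 2(d+1)M$. ∎

**Lemma 13.** *The expected number of low rounds is at most $M/4$.*

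*Proof.* Fix a basis of at most $d$ points of $S\cap Q$. For each basis point $p$, apply (B) at every level. This gives a chain of nodes whose cells contain $p$, followed by $p$ itself. The *representative* of $p$ is the element farthest along this chain that has been appended so far.

The representative is always alive. Apart from being renewed, an internal node dies only when its children are appended. A leaf dies only when its substructure is opened. In both cases the next element of the chain has been appended.

Whenever the representative of a basis point $p$ is renewed, we credit $p$ with its current age. This age is the number of entries appended since the representative was last appended, including itself. An element can become the representative only at the moment it is first appended. So for a fixed $p$, the periods that are credited do not overlap, and the total credit of $p$ is at most the final length of the array. By Lemma 12, the expected total credit of all basis points is at most $2d(d+1)M$.

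Now condition on everything up to the end of step 1 of a low round. The shape $K$ misses some basis point $p$, since otherwise $K\succeq K^*$. So $K$ does not contain the cell of the representative of $p$. In particular, this entry has age $a>g$.

A random entry has age $a$ with probability at least $1/(2a(J+1))$, as we see by taking $j=\lceil\log a\rceil$. Step 2 therefore renews the representative with probability at least
$$1-e^{-t/(2a(J+1))}=1-e^{-g/a}\ge \frac{g}{2a}.$$
Thus each low round earns an expected credit of at least $g/2$. The expected number of low rounds is at most $4d(d+1)M/g=M/4$. ∎

We can now state our main result.

**Theorem 14.** *Fix an enclosing problem and $\varepsilon>0$. A set $S$ of $n$ points in the plane can be preprocessed in $O(n^{1+\varepsilon})$ expected time into a structure of size $O(n\log n)$ with the following property. For any axis-aligned rectangle $Q$, it returns $\mathrm{opt}(S\cap Q)$ in $O(\log^{1+\varepsilon}n)$ expected time, or deterministically in $O(\log^{2+\varepsilon}n)$ time. The answer is always exact.*

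*Proof.* By Lemma 11, the median never exceeds $K^*$. If it contains $S\cap Q$, it therefore equals $K^*$, so every returned answer is correct.

By Lemma 13 and Markov's inequality, with probability at least $1/2$ fewer than $M/2$ rounds are low. The median is then $K^*$. Hence we need at most two attempts in expectation.

A round handles $O(\log M)$ cells of constant complexity and takes $O(\log M)$ expected time. Openings, median selection, and the final test take $O(M)$ time in total. The expected query time is thus $O(M\log M)$.

For the deterministic bound, use all $O(M)$ entries in step 1 and omit step 2. Then $K$ contains the representatives of all basis points, so no round is low. Lemma 11 is unaffected. Chazelle and Matoušek [7] solve LP-type problems of constant dimension in deterministic linear time, provided that the possible sets of violated constraints in any subset can be listed in time polynomial in its size. Fact 2 provides this, so the query takes $O(M^2)$ time.

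Choosing $\delta$ small enough in Section 3.4 gives the stated bounds. ∎

In particular, Theorem 14 applies to smallest enclosing disks, smallest enclosing ellipses, and best uniform polynomial fits of any fixed degree.

## 5 Shooting arcs in a simple polygon

Let $\Pi$ be a closed simple polygon with $n$ vertices. A query is a directed semialgebraic arc of constant complexity that starts in $\Pi$. We want the first point at which it leaves $\Pi$, if there is one.

After a rotation, the vertices have distinct $x$-coordinates. The vertical chords through the vertices cut $\Pi$ into trapezoids. Let $G$ be the tree whose nodes are the chords and whose edges are the trapezoids. It has maximum degree three.

We split the query into $O(1)$ vertical or $x$-monotone pieces and locate their starting points in $O(\log n)$ time [19]. Vertical pieces are then immediate. By symmetry, it remains to treat an arc directed to the right. After handling its first trapezoid directly, we may assume that it starts on a chord.

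Let $\gamma$ be the maximal initial part of the arc inside $\Pi$. The trapezoids that $\gamma$ crosses completely form an $x$-monotone path in $G$, which we call its *route*. It suffices to find the last node of the route.

### 5.1 A hierarchy of tubes

We construct subtrees $G=G_0\supseteq G_1\supseteq\cdots$. Each $G_i$ is cut into $n_i$ paths called *links*, which meet only at their endpoints. Each link has a *tube* of constant complexity contained in the union of its trapezoids. A link that is not $x$-monotone has an empty tube. In $G_0$, every trapezoid is a link and is its own tube.

Let $B_i$ be a parameter with $n_i>B_i$. We mark $O(n_i/B_i)$ link endpoints, called *portals*, such that cutting at them splits $G_i$ into *blocks* of at most $B_i$ links. We close the portals under lowest common ancestors, so that each block touches at most two of them (cf. [14]).

The path between two portals of one block is a *spine*. The portals and spines form $G_{i+1}$.

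**Lemma 15.** *In polynomial expected time, we can cut the spines into at most $(n_i/B_i)\log^\kappa n$ links and choose their tubes so that the following holds. For every rightward query arc $\gamma\subseteq\Pi$, on all but $O(1)$ of the spines contained in its route, $\gamma$ lies in the tube of every link over the $x$-range of that link.*

*Proof.* We include the ends of the $x$-range among the parameters of an arc. For each trapezoid, consider the arcs that are defined over its whole $x$-range and lie in it there. Apply Fact 2 to these sets, and keep the cells whose trapezoids form an $x$-monotone path. Each arc $\gamma\subseteq\Pi$ lies in such a cell $\sigma$, whose path is its route.

Let $f_\sigma$ be the pointwise infimum of the arcs in $\sigma$. It has constant complexity and lies on or above the floors of the trapezoids on this path.

Root $G_{i+1}$ at a portal, and let $r=O(n_i/B_i)$ be the number of spines. Arrange the $x$-ranges of the monotone spines in depth-first order, each directed away from the root. These are our columns. The spines contained in the path of $\sigma$ form at most two descending paths. For each of the two, define a function that equals $f_\sigma$ on its spines and $+\infty$ on all other columns. This gives $n^{O(1)}$ functions.

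Consider two of these functions. Their descending paths, extended to the root, form a stem and at most two branches. Depth-first order visits the stem, then one branch, and then the other. Ignore the columns where both functions are infinite. The remaining columns form $O(1)$ consecutive groups, in each of which the same functions are finite. A group in which both are finite is an $x$-monotone path, along which they change order $O(1)$ times. Hence they change order $O(1)$ times in total, with ties broken by index.

Lemma 6 now selects $r\log^{O(1)}n$ functions. By Fact 4, their lower envelope has $r\log^{O(1)}n$ pieces, even after we cut it at the column boundaries. We call this envelope the *lower cap*. Since $\gamma\ge f_\sigma$, the arc $\gamma$ is on or above the lower cap on all but $O(1)$ spines of its route. Using suprema instead of infima gives an *upper cap* with the symmetric properties.

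On a monotone spine, each trapezoid whose $x$-range contains an endpoint of a piece becomes a link and is its own tube. Each remaining maximal run of trapezoids becomes a link whose tube consists of the points on or above the lower cap and on or below the upper cap. This tube has constant complexity and lies in the trapezoids of the link. A spine that is not monotone becomes one link with an empty tube. ∎

### 5.2 Following an arc

At a node $u$ of the route, we find in constant time the *next trapezoid*, which is the one that $\gamma$ enters after $u$, if any.

Suppose that the next trapezoid belongs to $G_i$. To *advance at level $i$*, we first test whether the arc lies in the tube over the rest of the current link. If it does, we move to the end of that link. We then continue through further links of the same block for as long as the arc lies in their tubes. Since tubes lie in the trapezoids of their links, we remain on the route.

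The first test takes constant time. The rest depends only on the starting node and on which tubes of the block contain the arc over their full $x$-range. Fact 2, with a table of answers in each record, lets us advance in $O(\log B_i)$ time. For a block of $j$ links, this takes $O(j^\kappa)$ space.

The query starts at level 0 and repeats the following step.

> At level $i$, advance if the next trapezoid belongs to $G_i$. If we moved and reached a portal of level $i$, go up to level $i+1$. Otherwise go down to level $i-1$, or stop if $i=0$.

The top level is a single block without portals. Tubes at level 0 are trapezoids, so we stop exactly at the last node of the route.

At level $i$, the current node is a link endpoint of some $G_j$ with $j\ge i$. Each such endpoint stores, for all levels up to $j$, the links that contain its incident trapezoids. We thus find the current link in constant time.

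**Lemma 16.** *The query performs $O(1)$ steps at each level.*

*Proof.* We count the descents from a level $i\ge1$. Suppose first that the next trapezoid does not exist or is not in $G_i$. Since $G_i$ is a subtree and the route is a path, we never return to level $i$. This case occurs at most once.

Otherwise the arc fails the tube test for a link of $G_i$, and that link lies on a spine between portals of level $i-1$. We return to level $i$ only at a later such portal, so this spine causes no further descent. The spine is either not contained in the route, or it is one of the $O(1)$ exceptions of Lemma 15. A spine of the first kind contains the next trapezoid at the start or at the end of the route, so there are at most two of these.

Hence there are $O(1)$ descents from each level. The ascents from level $i-1$ to level $i$ exceed the descents from level $i$ by at most one. Every step except the last is an ascent or a descent. ∎

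### 5.3 Putting things together

Put $B_1=\log^{2\kappa}n$ and $B_0=B_1^{2\kappa+2}$. For $i\ge1$, put $B_{i+1}=B_i^{1+1/(2\kappa+2)}$. We stop at the first level with $n_i\le B_i$.

Lemma 15 gives $n_{i+1}\le n_i/\sqrt{B_i}$. By induction, $n_i\le n/B_i^{\kappa+1}$ for $i\ge1$. The structures for advancing at level $i\ge1$ therefore take $O(n_iB_i^{\kappa-1})=O(n/B_i^2)$ space, which sums to $O(n)$. The pointers take $O(\sum_j(j+1)n_j)=O(n)$ space.

The values $\log B_i$ for $i\ge1$ grow geometrically and are $O(\log n)$. By Lemma 16, the steps at these levels take $O(\log n)$ time in total.

It remains to advance within a block of level 0 using linear space. Such a block is a subtree with at most $B_0=\log^{O(1)}n$ trapezoids. We apply the same construction to it, with $B_0$ in place of $n$. This time we use block size $\log^{2\kappa}B_0$ at every level, and we advance by testing links one at a time. The number of links decreases geometrically, so the space is linear in the size of the block. By Lemma 16, finding the last node of the route within the block takes $O(\log^{2\kappa+1}B_0)=O(\log n)$ time. We need this only $O(1)$ times per query.

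**Theorem 17.** *For every constant bound on the complexity of the query arcs, a simple polygon with $n$ vertices can be preprocessed in polynomial expected time into a structure of size $O(n)$ with the following property. Given a semialgebraic arc that starts in the polygon, it finds the first point at which the arc leaves the polygon in $O(\log n)$ worst-case time.*

It remains open whether the preprocessing in Theorem 17 can be made near-linear, and whether the factor $\log^\varepsilon n$ can be removed from the expected query time in Theorem 14.
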